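\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{fact}[equation]{Fact}

\DeclareMathOperator{\Mod}{Mod^+}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\disc}{disc}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}

\title{Sharp rates for north-south dynamics on $\PML$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The speed of the north-south dynamics of a pseudo-Anosov mapping class is limited by the ratio of its dilatation to the next largest Galois conjugate. Bell and Schleimer showed that this ratio can be exponentially close to one, in terms of the word length $n$, on surfaces of complexity $\xi \geq 4$. They conjectured that this is impossible in lower complexity.

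We prove their conjecture with optimal bounds: the least possible gap has order $n^{-1/2}$ when $\xi = 2$ and order $n^{-1}$ when $\xi = 3$. More generally, for each $j \geq 2$, the $j$ largest conjugates can be exponentially close together if and only if $\xi \geq 2j$.
\end{abstract}

\section{Introduction}

Let $S = S_{g,p}$ be the surface of genus $g$ with $p$ punctures and let $\xi = 3g-3+p$ be its \emph{complexity}. Iterating a pseudo-Anosov mapping class $h$ pushes every point of $\PML(S)$, apart from the repelling lamination $\calL^-$, towards the attracting lamination $\calL^+$. Near $\calL^+$ the action is described by integer matrices, and the Galois conjugates of the dilatation occur among their eigenvalues. So each conjugate that is nearly as large as the dilatation gives a direction of slow convergence.

Fix a finite generating set for $\Mod(S)$ and write $|h|$ for word length.

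\begin{definition}
Let $\lambda = \lambda_1, \ldots, \lambda_d$ be the Galois conjugates of the dilatation of $h$, listed by decreasing modulus. For $j \geq 2$, the \emph{$j$th spectral ratio} of $h$ is $\omega_j(h) = |\lambda_1/\lambda_j|$, or $\infty$ if $j > d$. We set
\[ \delta_j(n) = \min\{\omega_j(h) - 1 : h \textrm{ is pseudo-Anosov and } |h| \leq n\}. \]
\end{definition}

Thurston expected the convergence to be fast \cite[Page~427]{Thurston}. Bell and Schleimer, who introduced $\omega_2$, showed that it need not be: if $\xi \geq 4$ then there are families for which $\omega_2(h) - 1$ is exponentially small in $|h|$ \cite[Theorem~1.1]{BS}. They also proved that $\delta_2(n) \geq e^{-O(n)}$ on every surface \cite[Proposition~4.1]{BS}. For $\xi = 2$ and $\xi = 3$ they found polynomial families, including one on $S_{0,5}$ with gap of order $|h|^{-1/2}$, and conjectured that there are no exponential ones \cite[Conjecture~3.1]{BS}. Both their theorem and their conjecture are contained in the case $j = 2$ of the following.

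\begin{theorem}
\label{thrm:main}
Suppose that $\xi \geq 2$ and $j \geq 2$. There is a constant $C$ such that the following hold for all large $n$.
\begin{enumerate}
\item If $\xi \geq 2j$ then $e^{-Cn} \leq \delta_j(n) \leq e^{-n/C}$.
\item If $\xi = 2j-1$ then $C^{-1} n^{-1} \leq \delta_j(n) \leq C n^{-1}$.
\item If $\xi \leq 2j-2$ then $\delta_j(n) \geq C^{-1} n^{-1 + 1/\xi}$. When $\xi = j = 2$ we also have $\delta_2(n) \leq C n^{-1/2}$.
\end{enumerate}
\end{theorem}

Thus the number of conjugates that can be exponentially close to $\lambda$ in ratio, counting $\lambda$ itself, is exactly $\lfloor \xi/2 \rfloor$. The behaviour of $\omega_2$ is now determined on every surface, as shown in Table~\ref{tab:rates}. We do not claim that the exponent in part~(3) is optimal when $j \geq 3$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
$\xi$ & surfaces & order of $\delta_2(n)$ & source \\ \hline
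$1$ & $S_{0,4}$, $S_{1,1}$ & $1$ & \cite{BS} \\
$2$ & $S_{0,5}$, $S_{1,2}$ & $n^{-1/2}$ & Theorem~\ref{thrm:main} \\
$3$ & $S_{0,6}$, $S_{1,3}$, $S_{2,0}$ & $n^{-1}$ & Theorem~\ref{thrm:main} \\
$\geq 4$ & all & $e^{-\Theta(n)}$ & \cite{BS}
\end{tabular}
\caption{The slowest convergence on each surface.}
\label{tab:rates}
\end{table}

The closest earlier work on lower bounds is that of Frankel \cite{Frankel}, which builds on Forni \cite{Forni} and Trevi\~no \cite{Trevino}. Frankel bounds the first spectral gap of the Hodge norm in terms of the ``hourglass ratio'' of a flat surface, and applies this along pseudo-Anosov axes. We follow him in studying meromorphic functions with small imaginary part. We prove the estimate that we need directly, in a form that handles every $j$, and then relate it to word length. Our exponential examples develop the use of disjoint subsurfaces in \cite{BS}; see also Hamenst\"adt's closed geodesics in the thin part \cite{Hamenstadt}. Slow convergence does not prevent fast computation of $\calL^+$ by other means \cite{MSTY}.

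Section~\ref{sec:example} explains how we build mapping classes, with an example in genus two. Section~\ref{sec:other} proves the upper bounds in Theorem~\ref{thrm:main} and Section~\ref{sec:lower} proves the lower bounds.

Throughout, curves are simple, essential and non-peripheral unless they arise as level sets. The letter $C$ denotes a constant that may change from line to line. It, and all implied constants, depend only on $S$, $j$ and the generating set.

\section{A first example}
\label{sec:example}

For multicurves $A$ and $B$, let $N(A,B)$ be the matrix of intersection numbers $i(a,b)$ of their components. Give the components positive integer \emph{weights}, recorded in diagonal matrices $D_A$ and $D_B$. Let $T_A$ and $T_B$ be the products of the right Dehn twists about the components, each raised to its weight. Set
\[ G = D_B \, N(A,B)^T D_A \, N(A,B). \]
If $A \cup B$ fills $S$ then it is connected, and hence so is the graph of the non-negative matrix $G$.

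\begin{fact}[{\cite[Section~6]{Thurston}, \cite[Section~4]{McMullenPrym}}]
\label{fct:thurston}
If $A \cup B$ fills $S$ and $\ell \geq 1$ then $T_A T_B^{-\ell}$ is pseudo-Anosov. Its dilatation satisfies $\lambda + \lambda^{-1} = 2 + \ell\nu$, where $\nu$ is the largest eigenvalue of $G$.
\end{fact}

\begin{lemma}
\label{lem:ratio}
Suppose that $A \cup B$ fills $S$, that $B$ has $j$ components and that the characteristic polynomial $\chi_G$ is irreducible, with roots $\nu_1 > \cdots > \nu_j$. If $\ell$ is an odd prime not dividing $\det(G) \disc(\chi_G)$ then
\[ \omega_j(T_A T_B^{-\ell}) \leq \nu_1/\nu_j. \]
\end{lemma}

\begin{proof}
The roots are positive, since $G$ is invertible and is similar to a positive semi-definite symmetric matrix. At a prime of $\QQ(\nu_1)$ above $\ell$, the number $\ell$ has valuation one while $\nu_1$ and $\ell\nu_1 + 4$ are units. So $\ell\nu_1(\ell\nu_1+4)$ is not a square in $\QQ(\nu_1)$, and $\lambda$ has degree $2j$. Its conjugates are therefore the numbers $f(\ell\nu_i)^{\pm 1}$, where $f(x) = \frac12(x + 2 + \sqrt{x^2+4x})$. The bound follows because $f$ is increasing and $f(x)/x$ is decreasing.
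\end{proof}

For example, let $c_1, \ldots, c_5$ be a chain of curves on $S_{2,0}$. For $k \geq 2$ take
\[ h = T_{c_1}^{k} \, T_{c_3} \, T_{c_5}^{k-1} \, (T_{c_2} T_{c_4})^{-3}, \quad \textrm{so that} \quad G = \begin{pmatrix} k+1 & 1 \\ 1 & k \end{pmatrix}. \]
The eigenvalues of $G$ are $k + (1 \pm \sqrt5)/2$, and $\det(G) = k^2+k-1$ is never divisible by $3$. Hence $\omega_2(h) \leq 1 + \sqrt5/(k-1)$, while $|h| = O(k)$.

On other surfaces we make $\chi_G$ irreducible by adjusting the weights. Lanneau and Liechti use Hilbert's irreducibility theorem in a similar way \cite{LL}. Since weights cost word length, we need a logarithmic bound on them. We use the following consequence of Chebyshev's estimate: for fixed $\ell_0$ and any integer $D \neq 0$ there is a prime $\ell > \ell_0$, not dividing $D$, with $\ell = O(\log 2|D|)$.

\begin{lemma}
\label{lem:irreducible}
Let $G$ be a symmetric non-negative $j \times j$ integer matrix with connected graph. Let $w_1, \ldots, w_j \in \ZZ^j$ be linearly independent and non-negative. Suppose that all entries are at most $H \geq 2$. Then there are integers $0 \leq t_m \leq C \log H$ for which $G(t) = G + \sum t_m w_m w_m^T$ has irreducible characteristic polynomial.
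\end{lemma}

\begin{proof}
The polynomial $F(x,t) = \det(xI - G(t))$ is monic in $x$, has total degree $j$, and has degree at most one in each $t_m$.

Suppose that $F = F_1 F_2$ over $\CC$, with both factors of positive degree in $x$. The largest eigenvalue of $G$ is simple and has a positive unit eigenvector $y$. It continues analytically near $t = 0$ as a root of one factor, say $F_1$. Its derivative in $t_m$ is $(w_m \cdot y)^2 > 0$. So $F_1$ involves every $t_m$, and $F_2$ involves none. This is impossible, as every eigenvalue of $G(\tau, \ldots, \tau)$ tends to infinity with $\tau$. Hence $F$ is absolutely irreducible.

By Noether's theorem \cite[Chapter~V, Theorem~2A]{Schmidt}, absolute reducibility in any characteristic is equivalent to the vanishing of finitely many universal integer forms in the coefficients. So $F$ stays absolutely irreducible modulo every prime that does not divide a certain non-zero integer of size at most $H^C$. Choose such a prime $\ell$, with $\ell_0 < \ell \leq C\log H$, that also divides no principal minor $\Delta_J$ of the positive definite matrix $(w_l \cdot w_m)$. Here $\ell_0 \geq j$ is a large constant. We now work over $\overline{\FF}_\ell$.

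The coefficient of $x^{j-i}$ in $F$ has leading form $\pm\sum_{|J| = i} \Delta_J \prod_{m \in J} t_m$. This is non-zero at any point with exactly $i$ non-zero coordinates. So the leading forms vanish together only at the origin and, as in \cite{Friedland}, the map $t \mapsto F(\cdot,t)$ has finite fibres. Therefore $F(\cdot,t)$ has at least $j-1$ distinct roots for all $t$ outside a set of codimension two. It follows that, in the Galois group of $F$ over $\overline{\FF}_\ell(t)$, the inertia group of each prime divisor of affine space is trivial or is generated by a transposition. These inertia groups generate the whole group. Indeed, the cover corresponding to the normal subgroup that they generate is \'etale by purity of the branch locus, and affine space has no non-trivial connected Galois \'etale cover of degree prime to $\ell$ \cite[Expos\'es~X and~XIII]{SGA}. Being transitive and generated by transpositions, the Galois group is the full symmetric group.

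Under this hypothesis $F(\cdot,t)$ is irreducible over $\FF_\ell$ for $\ell^j/j + O(\ell^{j-1/2})$ of the points $t \in \FF_\ell^j$, with a constant depending only on $j$ \cite[Proposition~3.1]{BBR}. As $\ell_0$ is large there is such a point. Lift it to $\{0, \ldots, \ell-1\}^j$.
\end{proof}

\section{Other surfaces}
\label{sec:other}

Each family below is indexed by the large integers $k$ in an arithmetic progression, and has word length $O(k)$. So it bounds $\delta_j(n)$ for all large $n$.

A \emph{cell} is an essential subsurface of complexity one. A \emph{partition} is a multicurve of $j-1$ separating curves whose $j$ complementary \emph{pieces} all have positive complexity.

In any surface $Z$ of complexity at least two there is a separating curve that cuts off a cell. If $Z$ has genus then cut off a one-holed torus, and otherwise cut off three of its holes. The other side has complexity $\xi(Z) - 2$, and we may arrange that it contains any one prescribed boundary curve of $Z$. By repeating this we see that partitions exist whenever $\xi \geq 2j-1$.

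\subsection{Exponential rates}

Suppose that $\xi \geq 2j$. The idea is to move $j$ disjoint cells around $S$, applying the same exponential stretch in each as it goes.

For a curve $\gamma$ of a pants decomposition $\calP$, let $Y(\calP,\gamma)$ be the cell complementary to $\calP - \gamma$ that contains $\gamma$. Call $Y = Y(\calP,\gamma)$ and $Y' = Y(\calP,\gamma')$ \emph{adjacent} if $\gamma \neq \gamma'$ lie in the boundary of a common pair of pants. In this case there is a rational $\kappa > 0$ such that, for all curves $c$ in $Y$ and $c'$ in $Y'$,
\begin{equation}
\label{eqn:adjacent}
i(c,c') = \kappa \, i(c,\gamma) \, i(c',\gamma').
\end{equation}
To see this, take geodesic representatives. In each pair of pants, $c \neq \gamma$ consists of parallel arcs of a fixed type, and their number is a fixed multiple of $i(c,\gamma)$. The same holds for $c'$. The two families end on different curves, so the number of times that an arc of one crosses an arc of the other depends only on the types. Finally $\kappa \neq 0$, because $c \cup \gamma$ fills $Y$ while $c' \neq \gamma'$ crosses $\partial Y$ and misses $\gamma$.

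A \emph{configuration} is a collection of $j$ disjoint cells. Two configurations differ by a \emph{slide} if one cell is replaced by an adjacent cell. A curve \emph{cuts} a cell if it crosses some curve in that cell. It then crosses all but at most one of the curves in that cell.

\begin{lemma}
\label{lem:slide}
There is a collection of configurations, any two of which are joined by slides, such that every curve cuts a cell of one of them.
\end{lemma}

\begin{proof}
Say that a configuration is \emph{subordinate} to a partition if it has one cell in each piece. Any two cells in a piece are joined by a chain of adjacent cells in that piece. This is clear for cells coming from a single pants decomposition. It follows in general because an elementary move preserves the cell in which it takes place, and elementary moves connect all pants decompositions \cite{HT}. So all configurations subordinate to a given partition are joined by slides.

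Since $\xi \geq 2j$, every partition has a piece $Z$ of complexity at least two. Let $\beta$ be a boundary curve of $Z$ and let $Z'$ be the piece on its other side. Choose a curve $\beta'$ in $Z$ that separates a cell $Y$ from $\beta$. \emph{Exchanging} $\beta$ for $\beta'$ gives a new partition. In it $Z$ and $Z'$ are replaced by $Y$ and $(Z - Y) \cup Z'$, and the latter has complexity at least two. The old and new partitions have a subordinate configuration in common.

Fix a partition, and take all configurations subordinate to the partitions that can be reached from it by exchanges. A curve $\alpha$ that does not belong to a partition crosses a curve in some piece, and so cuts a cell of a subordinate configuration. If $\alpha$ does belong to the partition then exchange the boundary curve of $Z$ that equals $\alpha$ or separates $Z$ from $\alpha$. This either removes $\alpha$ or gives a piece of complexity at least two that is separated from $\alpha$ by fewer curves. So $\alpha$ is eventually removed.
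\end{proof}

Choose one of these configurations $(Y_{0,1}, \ldots, Y_{0,j})$. Let $P$ be a multicurve that contains the boundaries of these cells and cuts the rest of $S$ into pairs of pants. By Lemma~\ref{lem:slide} there is a sequence of configurations $(Y_{s,1}, \ldots, Y_{s,j})$, for $0 \leq s \leq r$, such that:
\begin{itemize}
\item consecutive configurations are equal or differ by a slide, and
\item every curve of $P$ cuts some $Y_{s,l}$ with $s < r$.
\end{itemize}
None of this depends on $k$.

We now choose a long curve in each cell. The curves in a cell can be identified with the primitive elements of the lattice $\ZZ[\sqrt2]$, up to sign, so that intersection number is $|\det|$ or $2|\det|$. Fix such an identification for each pair $(s,l)$. Multiplication by $3 + 2\sqrt2$ has determinant one and is the identity modulo two, so it is induced by a product of Dehn twists in the cell. Put $L = (3+2\sqrt2)^k$ and let $c_{s,l}$ be the curve $z_{s,l} L$ in $Y_{s,l}$. Here $z_{s,l} = 1$ for $s \geq 1$, and the positive primitive elements $z_{0,l}$ are chosen below. The coordinates of $c_{s,l}$ are
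\[ z_{s,l} L \cdot \left(\tfrac12, \tfrac{1}{2\sqrt2}\right) + O(L^{-1}). \]
Whenever $Y_{s,l} = Y_{s-1,l}$, we choose the identifications so that the two limiting slopes are different.

Let $E_s$ be the multicurve $(c_{s,1}, \ldots, c_{s,j})$ and let $T_s$ be the product of the twists about its components. Then $|T_s| = O(k)$. The curves $c_{s,l}$ are carried by fixed train tracks with weights $O(L)$. So they meet each other $O(L^2)$ times and meet $P$ only $O(L)$ times. Moreover, by \eqref{eqn:adjacent} and the determinant formula,
\[ N(E_{s-1}, E_s) = L^2 K_s + O(1), \]
where $K_s$ is a diagonal matrix, independent of $k$, with positive entries in $\QQ(\sqrt2)$. The $l$th entry of $K_1$ is proportional to $z_{0,l}$. So we may choose the $z_{0,l}$ to make $K = K_1 \cdots K_r$ rational.

Define $B_r = E_r$ and $B_s = T_s(B_{s+1})$ for $1 \leq s < r$. Our multicurves are
\[ A = E_0 \cup P \quad \textrm{and} \quad B = B_1. \]
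Note that $A$ is a pants decomposition.

\begin{lemma}
\label{lem:matrix}
We have $N(E_0,B) = L^{2r}(K + O(L^{-2}))$ and $N(P,B) = O(L^{2r-1})$. For large $k$, the union $A \cup B$ fills $S$ and $N(P,B)$ has rank $j$.
\end{lemma}

\begin{proof}
The standard estimate for multitwists \cite[Proposition~3.4]{FM} says that for any curve $\alpha$ we have, entry by entry,
\begin{equation}
\label{eqn:twist}
|N(\alpha,B_s) - N(\alpha,E_s) N(E_s,B_{s+1})| \leq N(\alpha,B_{s+1}).
\end{equation}
By downward induction on $s$, if $\alpha$ meets all of $E_0, \ldots, E_r$ at most $O(x)$ times then $N(\alpha,B_s) = O(x L^{2(r-s)})$. Using this to bound the right-hand side of \eqref{eqn:twist}, a second downward induction gives
\[ N(E_s,B_{s+1}) = L^{2(r-s)} \left(K_{s+1} \cdots K_r + O(L^{-2})\right). \]
The case $s = 0$ is the first claim.

For $\beta \in P$, let $s$ be the first index at which $\beta$ cuts some $Y_{s,l}$. Then $1 \leq s < r$ and $T_1, \ldots, T_{s-1}$ fix $\beta$. So by \eqref{eqn:twist},
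\begin{equation}
\label{eqn:beta}
N(\beta,B) = N(\beta,B_s) = L^{2(r-s)} \left(N(\beta,E_s) K_{s+1} \cdots K_r + O(L^{-1})\right).
\end{equation}
This is $O(L^{2r-1})$. It is non-zero for large $k$, because $N(\beta,E_s)$ is then a non-zero integer vector. Thus every curve of the pants decomposition $A$ crosses $B$, and so $A \cup B$ fills.

Fix $m$. The $m$th cell must slide at some step, since otherwise its boundary curves would cut no cell. Suppose that it first does so at step $s$. By adjacency, some boundary curve $\beta_m \in P$ of $Y_{0,m}$ is a curve in $Y_{s,m}$. It cuts no cell before step $s$ and no other cell at step $s$. By \eqref{eqn:beta}, the direction of $N(\beta_m,B)$ converges to the $m$th coordinate axis. Hence these $j$ rows are independent for large $k$.
\end{proof}

Give $B$ and $P$ weight one. As $K$ is rational, we can give $E_0$ fixed integer weights $D$ such that $KDK = \kappa I$ for some $\kappa > 0$. Adding $t_m$ to the weight of $\beta_m$ adds $t_m w_m w_m^T$ to $G$, where $w_m = N(\beta_m,B)^T$. All entries are $e^{O(k)}$, so Lemma~\ref{lem:irreducible} makes $\chi_G$ irreducible using $t_m = O(k)$. By Lemma~\ref{lem:matrix}, the resulting symmetric matrix is
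\[ G = L^{4r} \left(\kappa I + O(k L^{-2})\right). \]
Choose an odd prime $\ell = O(k)$ not dividing $\det(G)\disc(\chi_G)$, and let $h = T_A T_B^{-\ell}$. Since $T_B^{-\ell}$ is the conjugate of $T_r^{-\ell}$ by $T_1 \cdots T_{r-1}$, and $|T_r^{-\ell}| = O(k + \ell)$, we have $|h| = O(k)$. By Lemma~\ref{lem:ratio},
\[ \omega_j(h) \leq 1 + O\left(k (3+2\sqrt2)^{-2k}\right). \]
This proves the upper bound in Theorem~\ref{thrm:main}(1).

\subsection{Polynomial rates}

Suppose that $\xi = 2j-1$ and choose a partition. Its pieces are cells. In the $l$th piece choose curves $a_l$ and $b_l$ with $i(a_l,b_l) \in \{1,2\}$. Let $B = (b_1, \ldots, b_j)$. Let $A$ consist of the $a_l$ together with a multicurve in their complement that crosses every curve of the partition. Then $A \cup B$ fills $S$.

Start with all weights equal to one. By Lemma~\ref{lem:irreducible} we can increase the weights of the $a_l$ to get a matrix $G_0$ with irreducible characteristic polynomial. Adding a further $4k/i(a_l,b_l)^2$ to the weight of each $a_l$ gives $G = G_0 + 4kI$. Fix an odd prime $\ell$ not dividing $\det(G_0)\disc(\chi_{G_0})$ and let $k$ run over its multiples. Then $h = T_A T_B^{-\ell}$ has $|h| = O(k)$, and $\omega_j(h) \leq 1 + O(1/k)$ by Lemma~\ref{lem:ratio}.

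Finally suppose that $\xi = j = 2$. The following is a variant of the examples in \cite[Section~3.2]{BS}. Let $A = (a_1,a_2)$ be a pants decomposition. Choose $b_2$ missing $a_1$ and crossing $a_2$. Then choose $b_1$ missing $b_2$ and crossing $a_1$. Put $x_l = i(a_l,b_l)$ and $y = i(a_2,b_1)$. We have $y > 0$ because $a_2 \cup b_2$ fills a cell bounded by $a_1$.

Give $a_1$ weight $x_2^2 k$, give $b_2$ weight $x_1^2 k$, and give the other two curves weight one. With $X = x_1^2 x_2^2 k$, the matrix $G$ has trace $2X + y^2$, determinant $X^2$ and discriminant $y^2(y^2+4X)$. Fix an odd prime $\ell$ not dividing $x_1 x_2 y$. Let $k$ run over a residue class for which $y^2 + 4X$ is not a square modulo $\ell$. Then $\chi_G$ is irreducible, $\ell$ does not divide $X$, and both eigenvalues are $X + O(\sqrt{X})$. So Lemma~\ref{lem:ratio} gives $\omega_2(T_A T_B^{-\ell}) \leq 1 + O(k^{-1/2})$.

\section{Lower bounds}
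\label{sec:lower}

Since $\omega_j \geq \omega_2$, the lower bound in Theorem~\ref{thrm:main}(1) is \cite[Proposition~4.1]{BS}. It remains to prove the following.

\begin{proposition}
\label{prop:lower}
Suppose that $\xi \geq 2$ and that $h \in \Mod(S)$ is pseudo-Anosov. If $\xi = 2j-1$ then $\omega_j(h) \geq 1 + C^{-1}|h|^{-1}$. If $\xi \leq 2j-2$ then $\omega_j(h) \geq 1 + C^{-1}|h|^{-1+1/\xi}$.
\end{proposition}

The main step is an inequality on a single flat surface. Let $q$ be a non-zero holomorphic quadratic differential on $S$ with at most simple poles at the punctures. Let $\Sigma$ be the set of zeros and punctures. The cone angle is at least $\pi$ at each puncture and more than $2\pi$ at the other points of $\Sigma$. The sum $\Theta$ of these angles is at most $C$.

A curve is \emph{short} if its extremal length is less than one. We use two quantities:
\begin{itemize}
\item $M(q)$ is the largest modulus of a flat cylinder in $S - \Sigma$, or one if that is greater, and
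\item $\rho(q)$ is the largest number of disjoint essential subsurfaces of positive complexity whose boundary curves are all short. As $S$ itself is allowed, $\rho(q) \geq 1$.
\end{itemize}
A \emph{conjugate pair} consists of smooth square-integrable functions $u, v \colon S - \Sigma \to \CC$ with $u_y = v_x$ and $u_x = -v_y$ in flat coordinates. We write $\|\cdot\|$ for the $L^2$ norm with respect to flat area.

\begin{proposition}
\label{prop:pair}
There is a set $Z \subset S - \Sigma$ of at most $\rho(q)$ points such that every conjugate pair with $u|_Z = 0$ satisfies $\|u\|^2 \leq C M(q) \|v\|^2$.
\end{proposition}

\subsection{Conjugate pairs}

Let $d(x)$ be the flat distance from $x$ to $\Sigma$. Recall that a closed geodesic in $S - \Sigma$ lies in an embedded maximal open cylinder, and that each boundary component of this cylinder contains a point of $\Sigma$.

\begin{lemma}
\label{lem:local}
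Each $x \in S - \Sigma$ either is the centre of an embedded Euclidean disk of radius $d(x)/4$, or lies on a simple closed geodesic in $S - \Sigma$ of length less than $d(x)/2$.
\end{lemma}

\begin{proof}
The exponential map at $x$ is a local isometry on the disk of radius $d(x)$. Suppose that it identifies two points of the open disk of radius $d(x)/4$. Then it is invariant, where defined, under a map $z \mapsto \pm z + b$ taking one to the other. The sign is positive, as otherwise the exponential map would not be injective near their midpoint. So the segment from $0$ to $b$ closes up, and $|b| < d(x)/2$.
\end{proof}

The next estimate is closely related to those in \cite{Trevino} and \cite[Section~3]{Frankel}.

\begin{lemma}
\label{lem:gradient}
Every conjugate pair satisfies $\|d \, \nabla u\| \leq 2\|v\|$ and $|\nabla u(x)| \leq C\|v\|/d(x)^2$.
\end{lemma}

\begin{proof}
The function $v$ is harmonic and $|\nabla u| = |\nabla v|$. With $\eta = \max(d - \epsilon, 0)$, integration by parts gives $\|\eta \nabla v\|^2 \leq 2 \|\eta \nabla v\| \|v\|$. Letting $\epsilon \to 0$ proves the first bound.

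For the second we may assume that $u$ and $v$ are real, so that $f = u - iv$ is holomorphic and $|f'| = |\nabla u|$. Put $r = d(x)$. By the first bound, it suffices to find an embedded region $U$ on which $d \geq r/4$ and for which $r^2|f'(x)|^2 \leq C \int_U |f'|^2$.

In the first case of Lemma~\ref{lem:local} the disk works, by the mean value inequality. In the second case, let $w < r/2$ be the length of the geodesic. Then $d \geq 3r/4$ along it. So we may take $U$ to be the cylinder $\{|\operatorname{Im} z| < r/2\}/w\ZZ$ about it, with $x$ at the origin. As $f$ is single-valued, $f' = \sum b_n e^{2\pi i n z/w}$ has no constant term. Using $\sinh\theta \geq \theta^3/6$, and then Cauchy--Schwarz,
\[ \int_U |f'|^2 = \sum_{n \neq 0} |b_n|^2 \frac{w^2 \sinh(2\pi|n|r/w)}{2\pi|n|} \geq r^2 \sum_{n \neq 0} n^2 |b_n|^2 \geq \frac{3r^2}{\pi^2} |f'(0)|^2. \qedhere \]
\end{proof}

We now use the Voronoi decomposition with respect to $\Sigma$ \cite[Section~4]{MS}. Its one-skeleton $\Gamma$ is the set of points having more than one shortest path to $\Sigma$. This is a graph with straight edges, with vertices of valence at least three, and with one complementary disk for each point of $\Sigma$. So it has at most $C$ vertices and edges.

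Each edge $e$ is the base of two congruent Euclidean triangles, of height $a_e > 0$, with apexes in $\Sigma$. These triangles tile the surface, and on each one $d$ is the distance to the apex. In particular $d = \sqrt{a_e^2 + s^2}$ along $e$, where $s$ is arclength measured from the foot of the altitude. The foot may lie outside $e$.

Let $R \colon S - \Sigma \to \Gamma$ be the radial retraction away from $\Sigma$. Let $V(x)$ be the vertex reached from $R(x)$ by following its edge in the direction of increasing $|s|$, with ties broken arbitrarily. The function $d$ does not decrease along the resulting path from $x$ to $V(x)$.

\begin{lemma}
\label{lem:vertices}
Every conjugate pair satisfies $\|u - u \circ V\| \leq C\|v\|$. If vertices $z$ and $z'$ lie in the same component of $\{d > r\}$ then $|u(z) - u(z')| \leq C\|v\|/r$.
\end{lemma}

\begin{proof}
If $f \in C^1(0,1]$ and $f(1) = 0$ then integration by parts and Cauchy--Schwarz give Hardy's inequality $\int_0^1 |f|^2 \tau \, d\tau \leq \int_0^1 |f'|^2 \tau^3 \, d\tau$. Applying this along each radial segment, in polar coordinates, we get
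\[ \|u - u \circ R\| \leq \|d \, \nabla u\| \leq 2\|v\|. \]
By Lemma~\ref{lem:gradient}, the variation of $u$ along an edge $e$, from position $s$ outwards, is at most
\begin{equation}
\label{eqn:edge}
C\|v\| \int_{|s|}^\infty \frac{d\sigma}{a_e^2 + \sigma^2} \leq \frac{C\|v\|}{\sqrt{a_e^2 + s^2}}.
\end{equation}
The map $R$ pushes area forward to the measure $a_e \, ds$ on $e$. Hence
\[ \|u \circ R - u \circ V\|^2 \leq C\|v\|^2 \sum_e \int_{\RR} \frac{a_e \, ds}{a_e^2 + s^2} \leq C\|v\|^2. \]

For the second claim, apply $R$ to a path from $z$ to $z'$ in $\{d > r\}$. This shows that they are joined by an embedded edge path in $\{d > r\}$. It has at most $C$ edges, and by \eqref{eqn:edge} the variation of $u$ along each is at most $C\|v\|/r$.
\end{proof}

\subsection{Level sets}

\begin{lemma}
\label{lem:levels}
There is a set $Z$ of at most $\rho(q)$ vertices with the following property. For each $r_0 > 0$ there is $r \in [r_0/C, r_0]$ such that every component of $\{d > r\}$ that misses $Z$ has area at most $M(q) r^2$.
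\end{lemma}

\begin{proof}
Let $K$ be a large constant depending only on $S$. Call $r$ \emph{good} if $[r/K, Kr]$ contains no $a_e$ and no value of $d$ at a vertex. There are boundedly many of these numbers, so every interval $[r_0/C, r_0]$ contains a good radius.

Suppose that $r$ is good. For $r' \in [r/K, Kr]$ the level set $\{d = r'\}$ avoids the vertices and is transverse to the edges. It is a union of disjoint simple closed curves, made of circular arcs, of total length at most $\Theta r'$. So each curve of $\{d = r\}$ is the core of an annular component of $\{r/K < d < Kr\}$. Across this annulus $\log d$ changes by $2\log K$, and its Dirichlet energy is at most $2\Theta\log K$. The modulus of the annulus is therefore at least $2\log(K)/\Theta > 1$. Hence every essential non-peripheral curve of $\{d = r\}$ is short.

Let $W$ be the closure of a component of $\{d > r\}$ and let $\gamma$ be a component of $\partial W$. Seen from $W$, the arcs of $\gamma$ have curvature $-1/r$. Where $\gamma$ crosses an edge $e$ it has a corner of exterior angle $2\arcsin(a_e/r)$. This is at most $\pi/K$, because $a_e < r$ forces $a_e < r/K$. The total turning of $\gamma$ is thus
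\[ \tau(\gamma) = -\frac{\operatorname{length}(\gamma)}{r} + \sum_{\textrm{corners}} 2\arcsin(a_e/r). \]
It is a multiple of $\pi$, since the holonomy is $\pm 1$. Call $W$ \emph{large} if $\tau(\gamma) \leq -\pi$ for all components $\gamma$ of $\partial W$.

Suppose that $W$ is not large, so that $\tau(\gamma) \geq 0$ for some $\gamma$. Each edge gives at most two corners, so $\operatorname{length}(\gamma) < r/4$ provided that $K$ is large. Apply Lemma~\ref{lem:local} to a point $x \in \gamma$. In the first case $\gamma$ bounds a disk inside the Euclidean disk about $x$. The side of $\gamma$ opposite to $W$ is joined to $\Sigma$ by radial segments, so $W$ lies inside this disk. In the second case $x$ lies in a maximal cylinder of circumference less than $r/2$. On its boundary $d < r$, so $W$ lies inside this cylinder. In both cases $W$ has area at most $M(q) r^2$.

Suppose instead that $W$ is large. Call a disk with at most one puncture \emph{trivial}, and let $Y(W)$ be the union of $W$ and its trivial complementary disks. Say that $Y(W)$ has genus $g'$, with $p'$ punctures and $b$ boundary components. By Gauss--Bonnet,
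\[ 2\pi(2 - 2g' - b) \leq \pi p' - \pi b, \quad \textrm{that is,} \quad 4g' + p' + b \geq 4. \]
If $b = 0$ then $Y(W) = S$, so in all cases $Y(W)$ has positive complexity. It follows that $W$ lies in no trivial disk, as $Y(W)$ would then be a trivial disk too. So the boundary curves of $Y(W)$ are essential and non-peripheral, and hence short.

Now consider the large components for all good radii at once. Any two are nested or disjoint. If $W$ and $W'$ are disjoint then $W'$ misses $Y(W)$, since it lies in no trivial disk. So $Y(W)$ lies in one complementary component of $W'$. This component contains $W$ and so is not a trivial disk. Thus $Y(W)$ and $Y(W')$ are disjoint.

Each large component contains a non-empty set of vertices. Among these sets take the ones that are minimal under inclusion, and form $Z$ by choosing a vertex from each. Every large component then meets $Z$. Distinct minimal sets come from disjoint components, so $|Z| \leq \rho(q)$.
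\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
Take $Z$ from Lemma~\ref{lem:levels} and write $M = M(q)$. Let $z$ be a vertex for which $V^{-1}(z)$ has area $a > 0$. Apply the lemma with $r_0^2 = a/(\Theta + M)$ to get a radius $r$.

The set $\{d \leq r\}$ has area at most $\Theta r^2/2$. The rest of $V^{-1}(z)$ lies in the component of $\{d > r\}$ containing $z$. This component therefore has area greater than $Mr^2$, and so meets $Z$. By Lemma~\ref{lem:vertices},
\[ a |u(z)|^2 \leq C a \|v\|^2 / r^2 \leq C M \|v\|^2. \]
Summing over the vertices gives $\|u \circ V\|^2 \leq CM\|v\|^2$. The first part of Lemma~\ref{lem:vertices} completes the proof.
\end{proof}

\subsection{Along the axis}

Let $h$ be pseudo-Anosov with dilatation $\lambda$. It is affine, with derivative $\pm\operatorname{diag}(\lambda,\lambda^{-1})$, in the flat coordinates $(x,y)$ of some quadratic differential $q_0$. The same is true for the differential $q_t$ with coordinates $(e^t x, e^{-t} y)$. The next lemma is a quantitative form of McMullen's proof that $\lambda$ is a simple eigenvalue \cite[Theorem~5.3]{McMullenBilliards}.

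\begin{lemma}
\label{lem:gap}
If $\rho(q_t) < j$ then $\omega_j(h) \geq 1 + 1/(C M(q_t))$.
\end{lemma}

\begin{proof}
We may assume that $\lambda$ has degree at least $j$. Let $\hat S$ be the closed, possibly disconnected, branched double cover on which $q_t$ becomes a square $(dx + i\,dy)^2$. Let $H$ be the part of $H^1(\hat S;\CC)$ negated by the deck involution. Lift $h$ to $\hat h$ with $\hat h^* dx = \lambda \, dx$. The action of $\hat h$ on $H$ is defined over $\QQ$, so $\lambda_1, \ldots, \lambda_j$ are among its eigenvalues. Let $U \subset H$ be spanned by one eigenvector for each.

The harmonic representative of $c \in H$ is $u \, dx + v \, dy$, where $(u,v)$ descends to a conjugate pair on $S$. We normalise the Hodge norm so that $\|c\|^2 = \|u\|^2 + \|v\|^2$. Harmonic forms minimise the $L^2$ norm in their class and $h$ preserves area. So the operator $\Phi = \hat h^*/\lambda$ satisfies
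\[ \|\Phi c\|^2 \leq \|u\|^2 + \lambda^{-4}\|v\|^2 = \|c\|^2 - (1 - \lambda^{-4})\|v\|^2. \]
Here $1 - \lambda^{-4} \geq 1/C$, since there is a least dilatation on $S$.

Take $Z$ from Proposition~\ref{prop:pair}. As $|Z| < j = \dim U$, some unit vector $c \in U$ has $u|_Z = 0$. For this vector $\|v\|^2 \geq 1/(CM(q_t))$. Extend $c$ to an orthonormal basis of $U$. Since $\Phi$ lengthens no vector, Hadamard's inequality gives
\[ \omega_j(h)^{-2j} \leq |\det(\Phi|_U)|^2 \leq \|\Phi c\|^2 \leq 1 - \frac{1}{CM(q_t)}. \qedhere \]
\end{proof}

Long cylinders require twisting, and twisting costs word length. This is well known (compare \cite{Rafi}), but we include the argument.

\begin{lemma}
\label{lem:modulus}
For all $t$ we have $M(q_t) \leq C|h|$.
\end{lemma}

\begin{proof}
Take a cylinder of modulus $m$ with core $\gamma$. It is neither horizontal nor vertical, so its core makes an angle $\theta \in (0,\pi/2)$ with the horizontal. A horizontal and a vertical segment crossing it meet at least $m(\tan\theta + \cot\theta) - 1 \geq 2m - 1$ times. Non-singular horizontal and vertical leaves form no bigons. So the annular projection distance $D = d_\gamma(\calL^-,\calL^+)$ is at least $2m - C$.

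Fix a marking $\mu$. The Masur--Minsky distance formula \cite[Theorem~6.12 and Section~7]{MM} gives a threshold $C_0$ such that, for each $n \geq 1$, the sum of those annular distances $d_\alpha(\mu,h^n\mu)$ which exceed $C_0$ is at most $Cn|h|$.

As $i \to \infty$, every Hausdorff limit of the curves of $h^{\pm i}\mu$ contains $\calL^\pm$. So there is an $i_0$, depending on $h$ and $\gamma$, such that
\[ d_{h^i\gamma}(\mu,h^n\mu) = d_\gamma(h^{-i}\mu, h^{n-i}\mu) \geq D - C \quad \textrm{for } i_0 \leq i \leq n - i_0. \]
The curves $h^i\gamma$ are distinct. Thus either $D - C \leq C_0$, or $(n - 2i_0)(D - C) \leq Cn|h|$ for all large $n$. In both cases $D \leq C|h|$.
\end{proof}

Write $\Ext_t$ for extremal length on $q_t$. Recall that $\Ext_t(\gamma) \leq e^{2|t-t'|}\Ext_{t'}(\gamma)$, and that by \cite[Lemma~5.1]{Minsky}
\begin{equation}
\label{eqn:minsky}
i(\gamma,\gamma')^2 \leq \Ext_t(\gamma) \Ext_t(\gamma').
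\end{equation}
In particular, curves that are short at the same time are disjoint.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Suppose that $\rho(q_t) \geq j$, and let $\beta$ be the multicurve formed by the boundaries of $j$ of the subsurfaces. It has at least $j-1$ components. As $\xi$ is the number of these plus the total complexity of the complement, we have $\xi \geq 2j-1$. If equality holds then $\beta$ is a partition whose pieces are cells.

\emph{The case $\xi = 2j-1$.} We claim that any two distinct partitions cross; for $j = 2$ this observation also underlies \cite{BM}. Each side of a curve in a partition is made of $m$ cells joined along $m-1$ curves, for some $m$, and so has odd complexity. Now let $\gamma$ be a separating curve that is disjoint from a partition but does not belong to it. It cuts one of the cells into two pairs of pants. So each side of $\gamma$ is a pair of pants with some surfaces of odd complexity attached, each along one curve. Such a side has even complexity. Hence $\gamma$ belongs to no partition, which proves the claim.

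For each partition, consider the set of times at which all of its curves are short. These sets are open, and by the claim they are pairwise disjoint. None is all of $\RR$, because every curve crosses $\calL^\pm$ and so becomes long as $t \to \infty$. Since $\RR$ is connected, they do not cover it. So $\rho(q_t) < j$ for some $t$, and Lemmas~\ref{lem:gap} and~\ref{lem:modulus} give the bound.

\emph{The case $\xi \leq 2j-2$.} Now $\rho(q_t) < j$ for every $t$. By Lemma~\ref{lem:gap} we have $M(q_t) > m$ for every $t$, where $m = 1/(C(\omega_j(h) - 1))$. If $m \leq 1$ then we are done. Otherwise, every $q_t$ has a cylinder of modulus greater than $m$. Let $M = \sup_t M(q_t)$, which is at most $C|h|$ by Lemma~\ref{lem:modulus}.

The maximal cylinders are the same for all $t$, and distinct ones have distinct cores. If one has area $a$ and its core $\gamma$ has holonomy $(x,y)$ on $q_0$, then $xy \neq 0$ and its modulus on $q_t$ is
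\[ \frac{a}{e^{2t}x^2 + e^{-2t}y^2} = \frac{M_\gamma}{\cosh 2(t - t_\gamma)} \]
for some $t_\gamma$ and some $M_\gamma \leq M$. So the times at which this modulus exceeds $m$ form an open interval $I_\gamma$ of length at most $\log(2M/m)$. These intervals cover $\RR$.

Take a minimal finite subcover of a very long compact interval, order it from left to right, and choose $\xi + 1$ consecutive members. A multicurve has at most $\xi$ components, so two of the corresponding cores $\gamma$ and $\gamma'$ cross. For $t \in I_\gamma$ and $t' \in I_{\gamma'}$, inequality \eqref{eqn:minsky} gives
\[ 1 \leq \Ext_t(\gamma) \Ext_t(\gamma') \leq m^{-2} e^{2|t-t'|}. \]
So the gap between $I_\gamma$ and $I_{\gamma'}$ has length at least $\log m$. It is covered by at most $\xi - 1$ of the chosen intervals. Therefore $m \leq (2M/m)^{\xi-1}$, that is,
\[ m \leq (2M)^{1-1/\xi} \leq C|h|^{1-1/\xi}. \]
This proves the proposition, and with it Theorem~\ref{thrm:main}.
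\end{proof}

\end{document}
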